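\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tsc}{\mathrm{sc}}
\newcommand{\OO}{\mathrm O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
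\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[A short proof of the transition for a random block matrix model]{A short proof of the localization--delocalization transition for a random block matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ independent $N\times N$ Wigner matrices be coupled along a cycle by a deterministic matrix $A$. Fan, Stone, Yang and Yin proved that the $k$-th eigenvector from a spectral edge passes from localized to delocalized when $\|A\|_{\HS}$ crosses $(N/k)^{1/3}$, and they identified the edge statistics in both phases. We give a short proof of their four theorems, with the same hypotheses and error bounds. Both eigenvector theorems come from one second moment estimate, which we prove by two integrations by parts and the Cauchy--Schwarz inequality. Delocalization follows by testing against the commutator of the interaction with a block phase. Localization follows by differentiating the resolvent in the coupling strength. No multi-resolvent flow, iterated expansion or moment matching is needed.
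\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Anderson \cite{And} discovered that disorder can confine the eigenfunctions of a quantum system. In three or more dimensions and at weak disorder, one expects localized states near the spectral edges and extended states in the bulk, with a \emph{mobility edge} between them. On $\mathbb Z^d$, rigorous results concern the localized side (see, e.g., \cite{FS}). Extended states are more accessible in random matrix models, such as random band matrices \cite{XYYY,YY}.

Stone, Yang and Yin \cite{SYY} introduced a model of finitely many coupled Wigner matrices and located its transition in the bulk. Fan, Stone, Yang and Yin \cite{FSYY} then treated the whole spectrum and found mobility edges. This paper gives a simpler proof of the results of \cite{FSYY}.

\subsection{Overview of the main results}

Fix $D\ge2$ and put $n=DN$. The model is
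\begin{equation}\label{model}
H_\Lambda=H+\Lambda,\qquad H=\operatorname{diag}(H_1,\dots,H_D),
\end{equation}
where the $H_a$ are independent Wigner matrices. The nonzero blocks of $\Lambda$ are $\Lambda_{a,a+1}=A$ and $\Lambda_{a+1,a}=A^*$, with $a\in\mathbb Z/D\mathbb Z$ if $D\ge3$ and with $a=1$ if $D=2$. For $1\le k\le n$, set
\[
\fr(k)=k\wedge(n+1-k),\qquad \ell=N^{-2/3}\fr(k)^{-1/3},\qquad \alpha_k=\frac{\|A\|_{\HS}}{N\ell}=\Big(\frac{\fr(k)}N\Big)^{1/3}\|A\|_{\HS}.
\]
Here $\ell$ is the eigenvalue spacing at index $k$. The two phases are as follows.
\begin{itemize}
\item \textbf{Delocalized phase.} If $\alpha_k\gg1$, the $k$-th eigenvector has mass close to $1/D$ on every block. If $\alpha_1\gg1$, the extreme eigenvalues have Tracy--Widom statistics.
\item \textbf{Localized phase.} If $\alpha_k\ll1$, the $k$-th eigenvector has mass at most about $\alpha_k^2$ outside one block. Up to a deterministic shift, the $k$-th eigenvalue is within about $\alpha_k\ell$ of that of $H$.
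\end{itemize}

In \cite{FSYY}, delocalization is proved by propagating two- and three-resolvent local laws along a characteristic flow. The initial estimate uses a cancellation among fourth cumulant terms, and moment matching removes the Gaussian component. Localization is proved by two nested expansions, with five and eleven types of operations, followed by an enumeration of the exceptional terms. We know of no other earlier proof. We replace both arguments by Lemma \ref{key}, whose proof takes about a page and treats all cumulants of order at least three in one estimate.

We use four outside results, each of which is also an input to \cite{FSYY}. They are the single-resolvent local law \cite{SYY}, the square root behavior of the density \cite{LS}, the cumulant expansion formula \cite{HK}, and, for the Tracy--Widom theorem only, edge universality of Dyson Brownian motion \cite{LY}. None of them involves the threshold. We use no result proved in \cite{FSYY} and no multi-resolvent local law.

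Several ideas come from earlier work. From \cite{SYY,FSYY} we keep the reduction to traces of two resolvents, the interpolation $H+t\Lambda$ with a moving energy, and the exclusion of resonances between blocks. Section \ref{sec:TW} follows their route from eigenvectors to eigenvalues, which goes back to \cite{XYYY}; we claim no new idea there.

Lemma \ref{key} is a mean square form of eigenstate thermalization. A self-improving bound on overlaps at all scales was used by Cipolloni, Erd\H os and Schr\"oder \cite{CES}. See \cite{CEHK1} for regular observables, \cite{CEH1} for Hilbert--Schmidt bounds at the edge, and \cite{CEHK2} for the decorrelation produced by two different deformations. Erd\H os, Henheik and Riabov \cite{EHR} showed that regularity at an edge should be defined on the real axis, as we do. Cipolloni, Erd\H os and Henheik \cite{CEH2} bound the entries arising from higher cumulants by tracial quantities, as we also do. These papers prove stronger, high probability bounds for mean-field noise, whereas the noise in \eqref{model} vanishes off the diagonal blocks. A flow-free bound in expectation is used for polynomials of Wigner matrices in the bulk in \cite{GHW}. Our contribution is the short closure of the estimate up to the edge, and the way both phases are deduced from it.

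\subsection*{Organization of the remaining text}
Section \ref{sec:main} states the theorems and the key lemma. Sections \ref{sec:deloc} and \ref{sec:TW} treat the delocalized phase. Section \ref{sec:loc} treats the localized phase and ends with the proof of the key lemma. Four auxiliary lemmas are proved in Appendix \ref{app}.

\subsection*{Notations}
We write $a\lesssim b$ if $|a|\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. All statements are for large $N$. For a square matrix $X$, we write $\avg X$ for the normalized trace, $\|X\|$ for the operator norm, and
\[
|X|=(X^*X)^{1/2},\qquad \|X\|_{\HS}^2=\tr X^*X,\qquad \|X\|_2^2=\avg{X^*X},\qquad X_{\bu\bv}=\bu^*X\bv .
\]
For random $X$, we put $\|X\|_{L^2}=(\E\|X\|^2)^{1/2}$. An event holds with high probability (w.h.p.) if it fails with probability $\OO(N^{-C})$ for every $C$. We write $\xi\prec\zeta$ or $\xi=\OO_\prec(\zeta)$ if, for every $\tau>0$, $|\xi|\le N^\tau\zeta$ w.h.p., uniformly in all deterministic parameters. Our random variables are bounded by powers of $N$. Hence such bounds may be used inside expectations at a cost $\OO(N^{-C})$, which we omit.

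\section{Main results}\label{sec:main}

\subsection{The model and main results}

\begin{assumption}\label{ass}
The matrices $H_1,\dots,H_D$ are i.i.d.\ and complex Hermitian. The entries $h_{ij}$, $i\le j$, of $H_1$ are independent, with one law on the diagonal and one above it. They satisfy $\E h_{ij}=0$, $\E|h_{ij}|^2=N^{-1}$, $\E h_{ij}^2=0$ for $i\ne j$, and $\E|h_{ij}|^p\le C_pN^{-p/2}$ for all $p$. The matrix $A$ is deterministic, and $\|A\|\le N^{-\delta_A}$ for a constant $\delta_A>0$.
\end{assumption}

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $H_\Lambda$, with unit eigenvectors $\bv_k$. Let $E_a$ be the projection onto the $a$-th block. For $z\notin\R$, define $m=m(z)$, $w=w(z)$ and $M=M(z)$ by
\begin{equation}\label{MDE}
M=(\Lambda-w)^{-1},\qquad w=z+m,\qquad m=\avg M,\qquad \im m\cdot\im z>0 .
\end{equation}
Then $m$ is the Stieltjes transform of a density $\varrho$, the free convolution of the spectral measure of $\Lambda$ with the semicircle law. By \cite[Lemma 4.3]{LS}, its support is an interval $[E^-,E^+]$, and
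\begin{equation}\label{sqrt}
\im m(E+\ii y)\sim\sqrt{\kappa+y}\quad\text{for }E\in[E^-,E^+],\ 0\le y\le1,\qquad \kappa:=(E^+-E)\wedge(E-E^-).
\end{equation}
Define $\gamma_\pm$ by $\pi\varrho(E)/\sqrt\kappa\to\gamma_\pm^{3/2}$ as $E\to E^\pm$, and the quantiles $\gamma_k$ by $\int_{\gamma_k}^\infty\varrho=(k-\frac12)/n$. For $A=0$ we write $m_\tsc$ and $\gamma_k^\tsc$.

The next four theorems are the main results of \cite{FSYY}. In them we suppose Assumption \ref{ass}, exclude the trivial case $A=0$, and fix $\e_A>0$, $p\in\mathbb N$ and $O\in C_c^\infty(\R^p)$.

\begin{theorem}[Delocalized regime: eigenvectors]\label{T1}
If $\alpha_k\ge N^{\e_A}$, then for some $c>0$,
\[
\P\Big(\max_a|\bv_k^*E_a\bv_k-D^{-1}|\ge N^{-c}\Big)\le N^{-c}.
\]
\end{theorem}

\begin{theorem}[Delocalized regime: eigenvalues]\label{T2}
Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of an $n\times n$ GUE. If $\alpha_1\ge N^{\e_A}$, then for some $c>0$,
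\begin{equation}\label{TW}
\Big|\E O\big((\gamma_+n^{2/3}(E^+-\lambda_i))_{i\le p}\big)-\E O\big((n^{2/3}(2-\mu_i))_{i\le p}\big)\Big|\le N^{-c}.
\end{equation}
The analogous statement holds at $E^-$.
\end{theorem}

\begin{theorem}[Localized regime: eigenvectors]\label{T3}
If $\alpha_k\le N^{-\e_A}$, then for every $\tau>0$ there is $c>0$ such that
\[
\P\Big(\max_a\|E_a\bv_k\|^2\le1-N^\tau\alpha_k^2\Big)\le N^{-c}.
\]
\end{theorem}

\begin{theorem}[Localized regime: eigenvalues]\label{T4}
If $\alpha_k\le N^{-\e_A}$, then for all $\tau>0$ and $\tau_0\in(0,2\tau)$,
\begin{equation}\label{ev}
\P\Big(\big|(\lambda_k-\gamma_k)-(\lambda_k(H)-\gamma_k^\tsc)\big|\ge N^{-1+\tau}\|A\|_{\HS}\Big)\le N^{-\tau_0}.
\end{equation}
Moreover, let $L_k=n^{2/3}\fr(k)^{1/3}$. For some $c>0$, with the sum over distinct indices,
\begin{equation}\label{corr}
\Big|\E\sum_{j_1,\dots,j_p}\Big[O\big((L_k(\lambda_{j_i}-\gamma_k))_{i\le p}\big)-O\big((L_k(\lambda_{j_i}(H)-\gamma_k^\tsc))_{i\le p}\big)\Big]\Big|\le N^{-c}.
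\end{equation}
\end{theorem}

The comparison of correlation functions in \cite{FSYY} is \eqref{corr} multiplied by $L_k^p(n-p)!/n!\lesssim1$. Replacing $H_\Lambda$ by $-H_\Lambda$, we may restrict to $k\le(n+1)/2$ and to the right edge.

\subsection{Local law of Green's function}

\begin{lemma}[{\cite[Lemma 2.10]{SYY}}]\label{LL}
Suppose Assumption \ref{ass}, fix $\tau>0$, and let $G(z)=(H_\Lambda-z)^{-1}$. For $|z|\le\tau^{-1}$ with $y=\im z\ge N^{-1+\tau}$, deterministic unit vectors $\bu,\bv$ and deterministic $B$,
\[
(G-M)_{\bu\bv}\prec\sqrt{\frac{\im m}{Ny}}+\frac1{Ny},\qquad \avg{(G-M)B}\prec\frac{\|B\|}{Ny}.
\]
Moreover, the rigidity estimate $|\lambda_j-\gamma_j|\prec N^{-2/3}\fr(j)^{-1/3}$ holds for all $j$.
\end{lemma}

For Theorem \ref{T2} we must allow a small Gaussian component. Let $W$ be an independent $n\times n$ GUE with entries of variance $1/n$, and put
\[
H^s=\sqrt{1-s}\,H+\sqrt s\,W,\qquad G(z)=(H^s+\Lambda-z)^{-1},\qquad 0\le s\le N^{-1/4}.
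\]
The other three theorems use only $s=0$. Given $E\in[E^-,E^+]$, we write
\[
G_y=G(E+\ii y),\qquad M_y=M(E+\ii y),\qquad P_y=\im G_{|y|},\qquad \rho_y=\sqrt{\kappa+|y|},
\]
and similarly $w_y$. The subscript $0$ denotes the boundary value from above. For $y>0$, $\rho_y$ increases and $\rho_y/y$ decreases. Ward's identity reads $|G_y|^2=P_y/|y|$. For $0<\eta\le1$, set
\[
\rho=\rho_\eta,\qquad J=N\eta\rho,\qquad T=\rho/\eta,\qquad \beta=\|\Lambda\|_2\sim N^{-1/2}\|A\|_{\HS},\qquad \sigma^2=1+\beta^2T .
\]
We call $(E,\eta)$ \emph{admissible} if $J\gtrsim N^\e$ for a constant $\e>0$. In the main example, $E=\gamma_k$ and $\eta=N^\e\ell$ with $\e<1/2$. Then $\kappa\sim(N\ell)^{-2}\ge\ell$, so
\begin{equation}\label{scales}
1\lesssim N\ell\rho\lesssim N^{\e/2},\qquad N^\e\lesssim J\lesssim N^{3\e/2},\qquad \alpha_k^2/J\lesssim\beta^2T\lesssim\alpha_k^2 .
\end{equation}

\begin{lemma}\label{LLs}
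For admissible $(E,\eta)$, $\eta\le|y|\le1$, and $\bu,\bv,B$ as above,
\begin{equation}\label{law}
(G_y-M_y)_{\bu\bv}\prec\rho_y,\qquad \avg{(G_y-M_y)B}\prec\frac{\|B\|}{N|y|}\le\frac{\rho_y}J\|B\| .
\end{equation}
\end{lemma}

For $s=0$ this is part of Lemma \ref{LL}. The extension to $s>0$ is in Appendix \ref{app}.

\subsection{Preliminaries}

Let $\Pi[X]=D\sum_a\avg{XE_a}E_a$. With $S_{ij}=\E|H^s_{ij}|^2$, set
\[
\cS[X]=\operatorname{diag}\Big(\sum_jS_{ij}X_{jj}\Big)=(1-s)\Pi[X]+s\avg X .
\]
Thus $\|\cS[X]\|\le\|\Pi[X]\|$. For every function $f$ we have $\Pi[f(\Lambda)]=\avg{f(\Lambda)}$. This follows from cyclic symmetry if $D\ge3$, and from the equality of the spectra of $AA^*$ and $A^*A$ if $D=2$. In particular, $\cS[M]=m$. A \emph{block phase} is one of the unitary matrices
\[
Q=\sum_ae^{2\pi\ii qa/D}E_a,\qquad q=1,\dots,D-1 .
\]
Block phases are traceless and commute with $H$. Each $E_a-D^{-1}$ is a linear combination of them.

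\begin{definition}
A deterministic matrix $B$ is \emph{regular} at $E$ if $\Pi[M_0BM_0^*]=0$. For any $B$, we put $\tn B=\|B\|_2+\beta^{-1}\|\Pi[B]\|$.
\end{definition}

The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{det}
Let $E\in[E^-,E^+]$ and $y,y'\in[-1,1]$.
\begin{enumerate}
\item[(a)] We have $\|M_y\|+\|M_y^{-1}\|\lesssim1$, $\im M_y=(\im w_y)M_yM_y^*$ and $|\im w_y|\sim\rho_y$. Multiplication on either side by $M_y$, $M_y^*$ or $E_a$ is bounded in the norm $\tn\cdot$.
\item[(b)] Every $B$ can be written as $\mathring B+C$, with $\mathring B$ regular, $\|\mathring B\|_2\lesssim\tn B$ and $\|C\|\lesssim\beta\tn B$.
\item[(c)] If $B$ is regular, then $\tn B\lesssim\|B\|_2$ and $\|\Pi[M_yBM_{y'}]\|\lesssim(\rho_y+\rho_{y'})\beta\|B\|_2$.
\item[(d)] For $y>0$ and a block phase $Q$, we have $\Pi[M_y[\Lambda,Q]M_y^*]=\mu Q$ and $\Pi[M_yQM_y]=\nu Q$, where
\[
\rho_y\beta^2\lesssim|\mu|\lesssim\rho_y,\qquad |1-\nu|\gtrsim\rho_y+\beta^2 .
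\]
\end{enumerate}
\end{lemma}

Since $\|H^s+\Lambda\|\le3$ w.h.p., the spectral theorem gives, w.h.p.,
\begin{equation}\label{dyadic}
|G_y|\lesssim\sum_{j\ge0:\ 2^j|y|\le1}P_{2^jy}.
\end{equation}
We assign the weights $\omega(G_y)=1$ and $\omega(P_y)=\rho_y$. For admissible $(E,\eta)$, \eqref{law} and \eqref{dyadic} give
\begin{equation}\label{weights}
|U_{\bu\bv}|+|U|_{\bu\bu}+\avg{|U|}\prec\omega(U),\qquad U\in\mathcal U:=\{G_y,P_y:\eta\le|y|\le1\}.
\end{equation}

For functions $U,V$ of $H^s+\Lambda$, define the random seminorm
\[
[B]_{U,V}=\avg{|U|B|V|B^*}^{1/2}=\big\||U|^{1/2}B|V|^{1/2}\big\|_2 .
\]
Its square is additive and monotone in $|U|$ and in $|V|$. For any matrices $B$ and $C$, the Cauchy--Schwarz inequality gives
\begin{align}
|\avg{UCVB^*}|&\le[C]_{U,V}[B]_{U,V},\qquad [C]_{U,U}\le\|C\|\|U\|_2,\label{CS1}\\
|\avg{UCVB^*}|&\le\|C\|\min\big\{\avg{|U|}^{1/2}[B]_{U,V^2},\ \avg{|V|}^{1/2}[B]_{U^2,V}\big\},\label{CS2}\\
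|(VB^*U)_{\bu\bv}|&\le\sqrt n\,[B]_{U,V}\,|V|_{\bu\bu}^{1/2}\,|U|_{\bv\bv}^{1/2}.\label{CS3}
\end{align}

Write $\partial_{ij}=\partial/\partial H^s_{ij}$, and let $\partial^r$ stand for any product of $r$ derivatives from $\{\partial_{ij},\partial_{ji}\}$. For a matrix function $F$ of $H^s$, define the linear functional $\cR$ by
\begin{equation}\label{IBP}
\E\avg{H^sF}=\frac1n\sum_{i,j}S_{ij}\E\,\partial_{ji}F_{ji}+\cR[F].
\end{equation}
The cumulant expansion \cite[Lemma 7.1]{HK} writes $\E H^s_{ij}F_{ji}$ as a sum of terms $\E\,\partial^rF_{ji}$, $r\le L$, whose coefficients are multiples of cumulants of size $\OO(N^{-(r+1)/2})$. Up to a negligible tail, the remainder is $\OO(N^{-(L+2)/2})\E\sup|\partial^{L+1}F_{ji}|$, with the supremum over $|H^s_{ij}|\le N^{-2/5}$. For each $F$ used below, a further derivative creates one further resolvent entry with indices in $\{i,j\}$. Such entries are $\OO_\prec(N^{1/4})$, and by the resolvent identity this persists under the supremum. So for a large constant $L$,
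\begin{equation}\label{Rbound}
|\cR[F]|\lesssim\sum_{r=2}^LN^{-(r-1)/2}\,\frac1{n^2}\sum_{i,j}\max\E|\partial^rF_{ji}|+N^{-10}.
\end{equation}

Let $G_1,G_2$ be resolvents at two spectral parameters, with deterministic approximations $M_1,M_2$. Insert $G_2=M_2-M_2(H^s+m_2)G_2$ and apply \eqref{IBP} to $F=G_2B'G_1BM_2$. This gives our basic identity
\begin{equation}\label{master}
\begin{aligned}
\E\avg{G_1BG_2B'}={}&\E\avg{G_1BM_2B'}+\E\avg{G_1BM_2\cS[G_2-M_2]G_2B'}\\
&+\E\avg{G_1\cS[G_1BM_2]G_2B'}-\cR[F].
\end{aligned}
\end{equation}
The following description of the derivatives of this $F$ is immediate by induction on $r$.
\begin{itemize}
\item[($*$)] $\partial^rF_{ji}$ is a signed sum of $\OO(1)$ monomials. Each is the product of one factor $(G_2B'G_1)_{\bu\bv}$ and $r$ factors of the form $(G_1)_{\bu\bv}$ or $(G_2)_{\bu\bv}$. One of the test vectors is $BM_2\mathbf e_i$, and all others are $\mathbf e_i$ or $\mathbf e_j$.
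\end{itemize}
We will sum over $i$ using $n^{-1}\sum_i\|X\mathbf e_i\|\le\|X\|_2$.

\subsection{Proof ideas}

All four theorems rest on the following estimate, proved in Section \ref{sec:key}.

\begin{lemma}[Key estimate]\label{key}
Let $(E,\eta)$ be admissible and $\beta>0$. Write $G=G_\eta$, $P=P_\eta$ and $M=M_\eta$.
\begin{enumerate}
\item[(i)] If $B$ is regular, then $\E\avg{PBPB^*}\prec\sigma^2\rho^2\|B\|_2^2$.
\item[(ii)] If $B$ is deterministic and $\tn B\le1$, then
\[
\E[B]_{G,G}^2\prec\sigma^2,\qquad \E|\avg{(G-M)B}|^2\prec\frac{\beta^2}{(N\eta)^2}+\frac{\sigma^2}{N^2\eta}+\frac\sigma N .
\]
\end{enumerate}
\end{lemma}

To prove it, we let $\Theta^2$ be the best constant that can replace $\sigma^2$ in (i), over all regular $B$ and all pairs of scales above $\eta$. Inequalities \eqref{CS1}--\eqref{CS3} bound the right side of \eqref{master} in terms of $\Theta$, so we never expand a second time. In $\cR[F]$, the factor $\sqrt n$ lost in \eqref{CS3} cancels the factor $N^{-1/2}$ in \eqref{Rbound}. What remains is linear in $\Theta$, while the left side is quadratic.

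\medskip\noindent\textbf{Delocalized regime.}
We take $B=[\Lambda,Q]$ in \eqref{master}. Since $Q$ commutes with $H$, the left side is small. The right side contains $\mu\,\E\avg{GQG^*Q^*}$, which is the quantity we need. The coefficient $\mu$ may be as small as $\rho\beta^2$, but Lemma \ref{key}(ii) shows that the main errors carry the same factor.

\medskip\noindent\textbf{Localized regime.}
Along $H+t\Lambda$, the matrix $\Lambda-\gamma_k'(t)$ is exactly regular. Lemma \ref{key}(i) therefore bounds the $t$-derivative of the resolvent at $\gamma_k(t)+\ii\eta$. Integrating in $t$ controls eigenvalues and eigenvectors together.

\section{Delocalized phase: eigenvectors}\label{sec:deloc}

In this section $\alpha_k\ge N^{\e_A}$, $\e=\e_A/12$, $E=\gamma_k$ and $s\le N^{-\e_A}\beta^2$. Note that $\e_A<1/2$, because $\|A\|_{\HS}\le N^{1/2-\delta_A}$. Fix a block phase $Q$ and put
\[
X(\eta)=N\eta^2\,\E\avg{P_\eta QP_\eta Q^*},\qquad V(\eta)=\E[Q]_{G_\eta,G_\eta}^2 .
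\]
By Ward's identity, $\|G_\eta\|_2^2\prec T$. Hence $V\prec T$ by \eqref{CS1}.

\begin{lemma}\label{comm}
For $\eta\in\{N^\e\ell,N^{5\e}\ell\}$, we have $X\prec\sqrt{V/T}+N^{-\e/2}$.
\end{lemma}

\subsection{Proof of Theorem \ref{T1}}

Let $\eta=N^\e\ell$ and $\eta'=N^{5\e}\ell$. Lemma \ref{comm} gives $X(\eta')\prec1$. Split $|G_\eta|=G^<+G^>$ according to whether an eigenvalue is within $\eta'$ of $E$. Then
\[
G^<\le\frac{2\eta'}\eta P_{\eta'},\qquad \|G^>\|_2^2\le2\|G_{\eta'}\|_2^2\prec\frac{\rho_{\eta'}}{\eta'}\le N^{-2\e}T .
\]
Since $(N\eta^2)^{-1}=T/J$, it follows that
\[
V(\eta)\le\frac{4X(\eta')}{N\eta^2}+2\,\E\|G^>\|_2\|G_\eta\|_2\prec N^{-\e}T .
\]
A second application of Lemma \ref{comm} yields
\begin{equation}\label{QUE}
X(N^\e\ell)\prec N^{-\e/2}.
\end{equation}
Now take $s=0$ and $z=E+\ii\eta$. By the spectral theorem,
\[
X(\eta)=\frac1D\,\E\sum_{i,j}\frac{\eta^4|\bv_i^*Q\bv_j|^2}{|\lambda_i-z|^2|\lambda_j-z|^2}.
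\]
Rigidity gives $|\lambda_k-z|\le2\eta$ w.h.p., so $\E|\bv_k^*Q\bv_k|^2\prec N^{-\e/2}$ for each block phase. Markov's inequality proves the theorem with any $c<\e/6$. \qed

\subsection{Proof of Lemma \ref{comm}}

Write $G=G_\eta$, $P=P_\eta$ and $M=M_\eta$. By \eqref{scales}, $J\lesssim N^{15\e/2}$ and
\begin{equation}\label{large}
J/\sigma\lesssim J^{3/2}/\alpha_k\lesssim N^{-\e/2},\qquad Js/\beta^2\lesssim N^{-\e/2},\qquad \sigma^2\sim\beta^2T\le N\rho^2\beta^2 .
\end{equation}
We have $2\avg{PQPQ^*}=\re\big(\avg{GQG^*Q^*}-\avg{GQGQ^*}\big)$ and $N\eta^2=J/T$. So it suffices to prove
\begin{equation}\label{goal}
|\E\avg{GQG^*Q^*}|+|\E\avg{GQGQ^*}|\prec\frac{\sqrt{TV}}J+\frac T\sigma+\frac{sT}{\beta^2}.
\end{equation}
We use \eqref{master} twice, with $G_1=G$ and $B'=Q^*$. Ward's identity gives $(G_2Q^*G)_{\bu\bv}\prec T\|\bu\|\|\bv\|$ for $G_2\in\{G,G^*\}$. Hence, by ($*$), $\cR[F]\prec N^{-1/2}T\|B\|_2$ in both cases.

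\medskip\noindent\emph{Opposite half-planes.}
Take $G_2=G^*$ and $B=[\Lambda,Q]$. Then $\Pi[B]=0$, so $\tn B\lesssim\beta$. Moreover, $B=[H^s+\Lambda,Q]-\sqrt s\,[W,Q]$. We have
\begin{align*}
\avg{G[H^s+\Lambda,Q]G^*Q^*}&=-2\ii\avg P+2\ii\eta\avg{GQG^*Q^*}\prec\rho,\\
\sqrt s\,\E\avg{G[W,Q]G^*Q^*}&=2\ii s\,\E\big(\avg{PQ}\avg{G^*Q^*G}-\avg P\avg{GQG^*Q^*}\big)\prec s\rho T .
\end{align*}
The first identity is algebraic, and the second is Gaussian integration by parts. So the left side of \eqref{master} is $\OO_\prec(\rho+s\rho T)$.

The first term on the right is $\mu+\E\avg{(G-M)BM^*Q^*}\prec\rho$. For the next two terms, put $B_a=BM^*E_a$, so that $\tn{B_a}\lesssim\beta$. By \eqref{large},
\[
\frac{\sigma^2}{N^2\eta}+\frac\sigma N\sim\frac{\beta^2}{(N\eta)^2}\Big(\rho+\frac J\sigma\Big)\lesssim\frac{\beta^2\rho^2}{J^2}.
\]
Lemma \ref{key}(ii) therefore gives
\[
\E[B_a]_{G,G}^2\prec\beta^4T,\qquad \|\cS[(G-M)BM^*]\|_{L^2}\prec\rho\beta^2/J .
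\]
Also $\|\cS[G^*-M^*]\|\prec\rho/J$. By \eqref{CS1}, the second and third terms add up to
\[
(1-s)\mu\,\E\avg{GQG^*Q^*}+\OO_\prec\big(\rho\beta^2\sqrt{TV}/J\big).
\]
Dividing by $|\mu|\gtrsim\rho\beta^2$, we obtain
\[
\E\avg{GQG^*Q^*}\prec\frac1{\beta^2}+\frac{sT}{\beta^2}+\frac{\sqrt{TV}}J+\frac T{\sqrt N\rho\beta}.
\]
The first and last terms are $\OO(T/\sigma)$ by \eqref{large}.

\medskip\noindent\emph{The same half-plane.}
Take $G_2=G$ and $B=Q$. By \eqref{law} and \eqref{CS1}, identity \eqref{master} becomes
\[
\big(1-(1-s)\nu\big)\,\E\avg{GQGQ^*}\prec1+\rho\sqrt{TV}/J+N^{-1/2}T .
\]
Since $s\le N^{-\e_A}\beta^2$, Lemma \ref{det}(d) gives $|1-(1-s)\nu|\gtrsim\rho+\beta^2$. Together with \eqref{large}, this completes the proof of \eqref{goal}. \qed

\section{Delocalized phase: eigenvalues}\label{sec:TW}

Take $k=1$, $\e=\e_A/12$ and $\theta=\e/100$, and set
\[
s_0=N^{-1/3+\theta},\qquad \eta_*=N^{-2/3+\theta},\qquad \eta_0=N^{-2/3-3\theta}.
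\]
Since $\beta^2\gtrsim N^{-1/3+2\e_A}$, estimate \eqref{QUE} holds for all $s\le s_0$. Let $\lambda_i^s$ be the eigenvalues of $H^s+\Lambda$.

\begin{lemma}\label{DBM}
Estimate \eqref{TW} holds for $\lambda_i^{s_0}$. Moreover, $\P(\lambda_1^{s_0}>E^++\eta_*/2)\le N^{-c}$ for some $c>0$.
\end{lemma}

\begin{lemma}\label{compare}
For $|x-E^+|\le\eta_*/2$, let $Y(x)=\pi^{-1}\int_x^{E^++\eta_*}\im\tr G(u+\ii\eta_0)\,\dd u$. Let $\chi$ be a fixed function with bounded derivatives, and put $\Psi=\chi(Y(x_1),\dots,Y(x_p))$. Then $\E\Psi|_{s=s_0}-\E\Psi|_{s=0}\prec N^{-\theta}$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
We smooth the counting function as in \cite{EYY}. Let $\delta=N^{-2/3-\theta}$ and $s\in\{0,s_0\}$. Outside an event of probability $N^{-c}$, we have $\lambda^s_1\le E^++\eta_*/2$. Each eigenvalue $\lambda$ contributes a number in $[0,1]$ to $Y(x)$. If $|\lambda-x|\ge\delta$, this number is
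\[
\mathbf 1_{\lambda>x}+\OO\Big(\frac{\eta_0}\delta\cdot\frac{\eta_*^2}{|\lambda-E^+-\ii\eta_*|^2}\Big).
\]
By \eqref{law}, these errors sum to $\OO_\prec(N^{-\theta/2})$. Thus
\[
\#\{i:\lambda^s_i>x+\delta\}-\tfrac14\le Y(x)\le\#\{i:\lambda^s_i>x-\delta\}+\tfrac14 .
\]
Choose $\chi=\prod_i\chi_i$, where $\chi_i$ decreases from $1$ to $0$ on $[i-\frac34,i-\frac14]$. Let $F_s$ be the joint distribution function of $\lambda_1^s,\dots,\lambda_p^s$. Up to $\OO(N^{-c})$, $\E\Psi$ lies between $F_s(\mathbf x-\delta)$ and $F_s(\mathbf x+\delta)$. Lemma \ref{compare} then gives
\[
F_{s_0}(\mathbf x-2\delta)-N^{-c}\le F_0(\mathbf x)\le F_{s_0}(\mathbf x+2\delta)+N^{-c}.
\]
So the average of $|F_0-F_{s_0}|$ over the box $|x_i-E^+|\le CN^{-2/3}$ is $\OO(N^{-\theta}+N^{-c})$. Integrating by parts once in each variable of $O$ and using Lemma \ref{DBM}, we get \eqref{TW}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{DBM}]
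We use \cite[Theorem 2.2 and Lemma 2.3]{LY}. That paper is written out for the GOE; like \cite{FSYY}, we use its GUE version, which reads as follows. Let $K$ be a bounded deterministic Hermitian matrix with no eigenvalue above $\tilde E+\eta_*$, and put $g(\zeta)=\avg{(K-\zeta)^{-1}}$. Suppose that for $0\le x\le1$ and $\eta_*\le y\le10$,
\[
\im g(\tilde E-x+\ii y)\sim\sqrt{x+y},\qquad \im g(\tilde E+x+\ii y)\sim y/\sqrt{x+y}.
\]
If $N^\tau\sqrt{\eta_*}\le s\le N^{-\tau}$, then \eqref{TW} holds for $K+\sqrt sW$, uniformly over test functions of bounded $C^1$ norm, with $E^+$ and $\gamma_+$ replaced by the parameters of the free convolution:
\[
E_K=\min_{\zeta>\lambda_1(K)}\big(\zeta-sg(\zeta)\big),\qquad \gamma_K=\big(s^3|g''(\zeta_K)|/2\big)^{-1/3}.
\]
Here $\zeta_K$ is the minimizer, characterized by $sg'(\zeta_K)=1$.

Take $s=s_0$ and condition on $K=\sqrt{1-s}\,H+\Lambda$. Let $\tilde m$ and $\tilde E$ be the Stieltjes transform and right edge of its limiting density. After rescaling, \eqref{sqrt} and Lemma \ref{LL} apply to $K$. By rigidity, $\im g\sim\im\tilde m$ for $y\ge\eta_*$, and the hypotheses above hold w.h.p. By associativity of free convolution, replacing $g$ by $\tilde m$ in the last display gives $E^+$ and $\gamma_+$.

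For $j\ge1$ we have $|\tilde m^{(j)}(\tilde E+x)|\sim x^{1/2-j}$, so the deterministic minimizer has $x\sim s^2$. For such $x$, rigidity gives
\[
(g-\tilde m)^{(j)}(\tilde E+x)\prec N^{-1}x^{-j-1}\sim N^{-3\theta}x^{1/2-j},\qquad j=0,1,2 .
\]
So the two minimizers differ by $\OO_\prec(N^{-3\theta}s^2)$. Consequently $\gamma_K-\gamma_+\prec N^{-3\theta}$ and $E_K-E^+\prec(Ns)^{-1}=N^{-2/3-\theta}$. This proves the first claim. The second follows by taking a smooth step as the test function and using rigidity for the GUE.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{compare}]
Let $G=G(u+\ii\eta_0)$ with $|u-E^+|\le\eta_*$, and put $P=\im G$ and $G_*=G(E^++\ii\eta_*)$. Then $|G|\lesssim N^{4\theta}|G_*|$ and $P\lesssim N^{4\theta}\im G_*$. The resolvent identity gives $|\avg{(G-G_*)Q}|\lesssim\eta_*\|G\|_2\|G_*\|_2$. Since $\avg{MQ}=0$, estimates \eqref{law} and \eqref{weights} imply
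\begin{equation}\label{rough}
G_{ij}\prec N^{4\theta},\qquad |P_{ij}|+|\avg{GQ}|\prec N^{-1/3+5\theta}.
\end{equation}
The quantity $\pi\,\partial_{ij}Y$ is the difference of the values of $P_{ji}$ at the two endpoints of integration. Also $\partial_{ij}P_{ab}=-G_{ai}P_{jb}-P_{ai}(G^*)_{jb}$. Hence $\partial^r\Psi\prec N^{-1/3+5r\theta}$ for $r\ge1$.

We have $\E|H_{ij}|^2-n^{-1}=n^{-1}\sum_QQ_{ii}\overline{Q_{jj}}$, with the sum over block phases. The cumulant expansion in $H$ and $W$ therefore gives
\[
\frac{\dd}{\dd s}\E\Psi=-\frac1{2n}\sum_Q\sum_{i,j}Q_{ii}\overline{Q_{jj}}\,\E\,\partial_{ij}\partial_{ji}\Psi+\OO_\prec(N^{1/6+15\theta}).
\]
The main term is bounded by $\OO(1)$ terms of the forms $\E\avg{PQ\tilde PQ^*}$ and $n\E|\avg{PQ}\avg{G\tilde Q}|$. Here $\tilde P$ may have a different value of $u$, and $\tilde Q$ is a block phase.

With $\eta=N^{-2/3+\e}$, we have $\eta_0P\lesssim\eta\im G(\gamma_1+\ii\eta)$. So \eqref{QUE} gives
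\[
\E\avg{PQ\tilde PQ^*}\prec N^{-1-\e/2}\eta_0^{-2}=N^{1/3+6\theta-\e/2}.
\]
To bound $\avg{PQ}$, split the spectrum at distance $d=N^{-2/3+\e/5}$ from $E^+$. By \eqref{law} at $E^++\ii d$, there are $\OO_\prec(N^{3\e/10})$ eigenvalues in the near part, and the far part contributes $\OO_\prec(\eta_0d^{-1/2})$. Applying Cauchy--Schwarz to the near part, we get
\[
\E|\avg{PQ}|\prec\big(N^{-1+3\e/10}\E\avg{PQPQ^*}\big)^{1/2}+\eta_0d^{-1/2}\prec N^{-1/3+3\theta-\e/10}.
\]
With \eqref{rough}, this shows $\frac{\dd}{\dd s}\E\Psi\prec N^{1/3+8\theta-\e/10}=N^{1/3-2\theta}$. Integrate over $[0,s_0]$.
\end{proof}

\section{Localized phase}\label{sec:loc}

In Sections \ref{sec:locvec} and \ref{sec:locval}, we take $s=0$, $\alpha_k\le N^{-\e_A}$ and $\eta=N^\e\ell$, where $0<\e\le1/100$ is arbitrary. For $t\in[0,1]$, let $\lambda_j(t)$ and $\gamma_j(t)$ be the eigenvalues and quantiles of $H+t\Lambda$. The next two lemmas are proved in Appendix \ref{app}.

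\begin{lemma}\label{shift}
The function $\gamma_k(t)$ is $C^1$. The matrix $B_t=\Lambda-\gamma_k'(t)$ is regular at $\gamma_k(t)$ for the model $H+t\Lambda$, and $\|B_t\|_2\lesssim\beta$.
\end{lemma}

\begin{lemma}\label{wegner}
If $|u-\gamma_k^\tsc|\le2\eta$, then $\P\big(\dist(u,\spec H_1)\le2N^{-3\e}\ell\big)\prec N^{-5\e/2}$.
\end{lemma}

Put $z_t=\gamma_k(t)+\ii\eta$ and $R_t=(H+t\Lambda-z_t)^{-1}$, so that $\partial_tR_t=-R_tB_tR_t$. By \eqref{scales}, $\sigma\lesssim1$ for every $t$. Ward's identity and Lemma \ref{key}(i) give, uniformly in $t\in(0,1]$,
\begin{equation}\label{speed}
\eta^2\,\E\|R_tB_tR_t\|_{\HS}^2=n\,\E\avg{(\im R_t)B_t(\im R_t)B_t}\prec N\beta^2\rho^2\lesssim N^\e\alpha_k^2 .
\end{equation}

\subsection{Localized regime: eigenvectors}\label{sec:locvec}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Integrate \eqref{speed} in $t$ and use Markov's inequality. With probability $1-\OO_\prec(N^{-\e})$,
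\begin{equation}\label{close}
\eta^2\|R_1-R_0\|^2\le N^{2\e}\alpha_k^2 .
\end{equation}
Let $x=\lambda_k-\gamma_k+\gamma_k^\tsc$. By rigidity, $|x-\gamma_k^\tsc|\le\eta$ w.h.p. Call a block $a$ \emph{resonant} if $\dist(x,\spec H_a)\le\delta:=N^{-3\e}\ell$.

If two blocks are resonant, then an eigenvalue of one of them lies within $2\eta$ of $\gamma_k^\tsc$ and within $2\delta$ of the spectrum of the other. By \eqref{law}, there are $\OO_\prec(N^{3\e/2})$ eigenvalues in this window. The blocks are independent, so Lemma \ref{wegner} bounds the probability of two resonant blocks by $\OO_\prec(N^{-\e})$.

If $u$ is an eigenvalue of a nonresonant block, then
\[
\Big|\frac1{u-z_0}-\frac1{x-z_0}\Big|\ge\frac{|u-x|}{2\eta(|u-x|+2\eta)}\gtrsim\frac\delta{\eta^2}.
\]
We have $R_1\bv_k=(x-z_0)^{-1}\bv_k$, and $R_0$ is block diagonal. Hence, by \eqref{close},
\[
\sum_{a\text{ nonresonant}}\|E_a\bv_k\|^2\lesssim\frac{\eta^4}{\delta^2}\|(R_0-R_1)\bv_k\|^2\le N^{10\e}\alpha_k^2 .
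\]
If at most one block is resonant, the left side is at least $1-\max_a\|E_a\bv_k\|^2$. Choose $\e\le\tau/11$.
\end{proof}

\subsection{Localized regime: eigenvalues}\label{sec:locval}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Let $|j-k|\le N^{\e/2}$. By rigidity, $|\lambda_j(t)-z_t|\le2\eta$ w.h.p. The function $\lambda_j(t)$ is Lipschitz, and for almost every $t$ its derivative is $\bv^*\Lambda\bv$ for a corresponding unit eigenvector $\bv$. So w.h.p.
\[
|\lambda_j'(t)-\gamma_k'(t)|=|\bv^*B_t\bv|\le4\eta^2\|R_tB_tR_t\|_{\HS}.
\]
On the exceptional event we use $\|B_t\|\lesssim\|A\|_{\HS}$. Integrating in $t$ and applying \eqref{speed}, we get
\begin{equation}\label{L2}
\E\big|(\lambda_j-\gamma_k)-(\lambda_j(H)-\gamma_k^\tsc)\big|^2\prec N^{3\e}\ell^2\alpha_k^2=N^{-2+3\e}\|A\|_{\HS}^2 .
\end{equation}
As $\e$ is arbitrary, the case $j=k$ gives \eqref{ev}. By rigidity, w.h.p.\ only indices with $|j-k|\le N^{\e/2}$ contribute to \eqref{corr}. Since $O$ is Lipschitz and $L_k\ell\sim1$, \eqref{L2} bounds the left side of \eqref{corr} by $\OO_\prec(N^{(p+3)\e/2}\alpha_k)$. This suffices for small $\e$.
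\end{proof}

\subsection{Proof of Lemma \ref{key}}\label{sec:key}

This proof uses only Section \ref{sec:main} and makes no assumption on $\alpha_k$. Let $\Theta$ be the smallest number such that $\Theta\ge\sigma$ and
\begin{equation}\label{Theta}
\E\avg{P_yBP_{y'}B^*}\le\Theta^2\rho_y\rho_{y'}\|B\|_2^2\qquad\text{for all regular }B\text{ and all }y,y'\in[\eta,1].
\end{equation}
It is deterministic and finite. Steps 1 and 2 prove (ii) with $\Theta$ in place of $\sigma$. Step 3 proves $\Theta\prec\sigma$, which gives both parts. We will often use $\beta^2\rho_y/|y|\le\sigma^2$.

\medskip\noindent\emph{Step 1: Consequences of the definition.}
Let $B$ be regular with $\|B\|_2\le1$. By \eqref{dyadic} and \eqref{Theta},
\begin{equation}\label{A}
\E[B]_{U,V}^2\prec\Theta^2\omega(U)\omega(V),\qquad U,V\in\mathcal U .
\end{equation}
By \eqref{CS2}, \eqref{weights} and Ward's identity, every random matrix $C$ of polynomial size then satisfies
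\begin{equation}\label{B}
\E|\avg{UCG_yB^*}|+\E|\avg{G_yCUB^*}|\prec\|C\|_{L^2}\,\Theta\,\omega(U)\sqrt{\rho_y/|y|}.
\end{equation}
If $B$ only satisfies $\tn B\le1$, then Lemma \ref{det}(b), \eqref{A} and \eqref{CS1} give
\begin{equation}\label{C}
\E[B]_{G_y,G_y}^2\prec\Theta^2+\beta^2\rho_y/|y|\lesssim\Theta^2 .
\end{equation}

\medskip\noindent\emph{Step 2: One resolvent.}
Fix $\eta\le|y|\le1$ and write $G=G_y$, $M=M_y$. Let $\xi=\avg{(G-M)B}$, and let $\Xi^2$ be the supremum of $\E|\xi|^2$ over $\tn B\le1$. Since $\xi=-\avg{(H^s+m)GBM}$, formula \eqref{IBP} gives
\[
\E|\xi|^2=\E\,\bar\xi\avg{\cS[G-M]GBM}+\frac1{n^2}\sum_{i,j}S_{ij}\E(GBM)_{ji}(G^*B^*G^*)_{ij}-\cR[\bar\xi GBM].
\]
We bound the three terms in order. By Lemma \ref{det}(a), $\|\Pi[GBM]\|_{L^2}\lesssim\Xi+\beta$. So the first term is $\OO_\prec(\Xi(\Xi+\beta)/(N|y|))$.

The variances $S_{ij}\le N^{-1}$ are constant on blocks. By Cauchy--Schwarz, $|G|^2\le|G|/|y|$ and \eqref{C}, the second term is at most
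\[
\frac1{N^2}\sum_{a,b}\E|\avg{E_bGBME_aG^*B^*G^*}|\lesssim\frac1{N^2|y|}\sum_a\E[BME_a]_{G,G}[B]_{G,G}\prec\frac{\Theta^2}{N^2|y|}.
\]

For the third term, $\partial^r(GBM)_{ji}\prec\|BM\mathbf e_i\|$ for $r\ge0$. For $r\ge1$, each monomial of $\partial^r\bar\xi$ is $n^{-1}$ times an entry of $G^*B^*G^*$ times entries of $G^*$. Thus $\partial^r\bar\xi\prec N^{-1/2}[B]_{G,G}$ by \eqref{CS3}. By \eqref{Rbound}, the third term is $\OO_\prec(N^{-1/2}\Xi+\Theta/N)$.

Take the supremum over $B$. Since $N|y|\gtrsim J\gtrsim N^\e$, Young's inequality absorbs all terms containing $\Xi$. We obtain
\begin{equation}\label{D}
\Xi^2\prec\frac{\beta^2}{(Ny)^2}+\frac{\Theta^2}{N^2|y|}+\frac\Theta N,\qquad\text{and hence}\qquad \Xi\prec\phi_y:=\beta\rho_y+\frac\Theta{\sqrt N}.
\end{equation}

\medskip\noindent\emph{Step 3: Two resolvents.}
Let $B$ be regular with $\|B\|_2\le1$. Put $\Gamma=\sigma\Theta+J^{-1/2}\Theta^2$. Since $N|y|\rho_y\ge J$, estimate \eqref{B} shows that
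\begin{equation}\label{Ecor}
\|C\|_{L^2}\prec\phi_y\quad\Longrightarrow\quad\E|\avg{UCG_yB^*}|+\E|\avg{G_yCUB^*}|\prec\omega(U)\rho_y\Gamma .
\end{equation}
We use subscripts $1,2$ for two scales $y_1,y_2\in[\eta,1]$. The matrix $B^*$ is also regular, so we may assume $y_1\le y_2$. Let $\Delta_i$ be the operation $f\mapsto(f(y_i)-f(-y_i))/(2\ii)$. It sends $G_i$ to $P_i$ and $M_i$ to $\im M_i$. It sends a product to a sum in which one factor is replaced by its imaginary part, and some others by their adjoints.

Apply $\Delta_1\Delta_2$ to \eqref{master} with $B'=B^*$. The left side becomes $\E\avg{P_1BP_2B^*}$. We claim that each of the four terms on the right becomes $\OO_\prec(\rho_1\rho_2\Gamma)$.

The first term becomes $\E\avg{P_1B(\im M_2)B^*}\lesssim\rho_2\E\avg{B^*P_1B}\prec\rho_1\rho_2$.

For the second term, we treat the two signs of $y_2$ separately. By \eqref{law}, each gives
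\[
\OO_\prec\Big(\frac{\rho_2}J\sum_a\E|\avg{P_1BM_2E_aG_2B^*}|\Big).
\]
Decompose $BM_2E_a$ by Lemma \ref{det}(b). Its regular part contributes $\OO_\prec(\rho_1\Theta^2)$ to the sum, by \eqref{CS1} and \eqref{A}. The other part has norm $\OO(\beta)$ and contributes $\OO_\prec(\rho_1\sigma\Theta)$, by \eqref{B}.

Under $\Delta_1$, the third term becomes
\[
\E\avg{P_1\cS[G_1^*BM_2]G_2B^*}+\E\avg{G_1\cS[P_1BM_2]G_2B^*}.
\]
For either sign of $y_2$, Lemma \ref{det}(c) and \eqref{D} give $\|\cS[G_1^*BM_2]\|_{L^2}\prec\phi_{y_2}$. So \eqref{Ecor} bounds the first summand. Under $\Delta_2$, the second summand becomes
\[
\E\avg{G_1\cS[P_1B\im M_2]G_2B^*}+\E\avg{G_1\cS[P_1BM_2^*]P_2B^*}.
\]
By Lemma \ref{det}(a) and \eqref{D}, $\|\cS[P_1Z]\|_{L^2}\prec\phi_{y_1}\tn Z$ for deterministic $Z$. Moreover, $\tn{B\im M_2}\lesssim\rho_2$ and $\tn{BM_2^*}\lesssim1$. So \eqref{Ecor} with $y=y_1$ bounds both pieces.

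The fourth term becomes $\cR[\Delta_1\Delta_2F]$. In each monomial of ($*$), one $G_1$ is now $P_1$. In addition, either one $G_2$ is $P_2$, or the vector $BM_2\mathbf e_i$ is $B(\im M_2)\mathbf e_i$. For unit vectors, \eqref{weights}, \eqref{CS3} and \eqref{A} give
\[
U_{\bu\bv}\prec\omega(U),\qquad \E|(VB^*U)_{\bu\bv}|\prec\sqrt N\,\Theta\,\omega(U)\omega(V).
\]
Also $\|B\im M_2\|_2\lesssim\rho_2$. So wherever the two imaginary parts fall, they produce the factor $\rho_1\rho_2$. The average of $\E|\partial^r\Delta_1\Delta_2F_{ji}|$ over $i,j$ is therefore $\OO_\prec(\sqrt N\Theta\rho_1\rho_2)$. By \eqref{Rbound}, the fourth term is $\OO_\prec(\Theta\rho_1\rho_2)$. This proves the claim.

By the minimality of $\Theta$,
\[
\Theta^2\prec\sigma\Theta+J^{-1/2}\Theta^2 .
\]
Since $J\gtrsim N^\e$, we conclude that $\Theta\prec\sigma$. \qed

\appendix
\section{Auxiliary estimates}\label{app}

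\subsection{Deterministic estimates}

\begin{proof}[\bf Proof of Lemma \ref{det}]
(a) Equation \eqref{MDE} gives $\im M=(\im w)MM^*$. Hence $\avg{MM^*}=\im m/\im w\le1$, which implies $|m|\le1$ and $|w|\ge1-\|\Lambda\|$. The bounds on $M^{\pm1}$ follow, and \eqref{sqrt} gives $|\im w_y|\sim\rho_y$. The last assertion follows from
\begin{equation}\label{Mexp}
M=-w^{-1}+w^{-1}\Lambda M,\qquad \|\Pi[XY]\|\le D\|X\|_2\|Y\|_2 .
\end{equation}

(b) By \eqref{Mexp}, the map $C\mapsto\Pi[M_0CM_0^*]$ on the span of the $E_a$ equals $|w_0|^{-2}+\OO(\|\Lambda\|)$. So it has a bounded inverse. Choose $C$ with $\Pi[M_0CM_0^*]=\Pi[M_0BM_0^*]$. The right side has norm $\OO(\beta\tn B)$ by (a).

(c) We first show that for $y>0$, $M=M_y$ and any unitary $Q$,
\begin{equation}\label{stab}
|1-\avg{MQMQ^*}|\gtrsim\rho_y .
\end{equation}
By \eqref{Mexp}, $\|M-m\|\to0$. If $|\re m|\le1/2$, the real part of $\avg{MQMQ^*}$ is at most $1/2$. Otherwise $\pm\re M\ge1/3$ for one choice of sign. In that case the imaginary part, which is $\avg{\re M\,Q\im M\,Q^*}+\avg{\im M\,Q\re M\,Q^*}$, has modulus at least $\frac23\im m$. This proves \eqref{stab}.

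Since $w'(z)=(1-\avg{M^2})^{-1}$, integrating \eqref{stab} with $Q=1$ gives $|w_y-w_0|+|w_y-\bar w_0|\lesssim\rho_y$ for both signs of $y$. If $B$ is regular, \eqref{Mexp} shows that $\|\Pi[B]\|\lesssim\beta\|B\|_2$. The second bound in (c) now follows from (a) and the identities
\[
M_y=M_0+(w_y-w_0)M_yM_0,\qquad M_{y'}=M_0^*+(w_{y'}-\bar w_0)M_0^*M_{y'} .
\]

(d) For $M'\in\{M,M^*\}$, the matrix $(\avg{ME_aM'E_b})_{a,b}$ is circulant. For $D\ge3$ this is cyclic symmetry. For $D=2$ it holds because all its row and column sums are equal. Thus $\Pi[MQM']=\avg{MQM'Q^*}Q$. From
\[
M[\Lambda,Q]M^*=QM^*-MQ+2\ii(\im w)MQM^*
\]
we get $\mu=-2\ii(\im w)\big(\avg{MM^*}-\avg{MQM^*Q^*}\big)$. The real part of the bracket is $\frac12\|[M,Q]\|_2^2$. Since $[M,Q]=-M[\Lambda,Q]M$ and $\|[\Lambda,Q]\|_2\sim\beta$, it is of order $\beta^2$. This gives the bounds on $\mu$.

Finally, $|1-\nu|\gtrsim\rho_y$ by \eqref{stab}, and
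\[
|1-\nu|\ge\avg{MM^*}-\re\nu=\tfrac12\|M^*Q-QM\|_2^2\ge c\beta^2-C\rho_y^2 .
\]
Together these give $|1-\nu|\gtrsim\rho_y+\beta^2$.
\end{proof}

\subsection{The deterministic shift}

\begin{proof}[\bf Proof of Lemma \ref{shift}]
Let $m,w,M,\varrho$ refer to $t\Lambda$, and put $\Phi_t(z)=\avg{\log(w-t\Lambda)}+m^2/2$. By \eqref{MDE}, this expression is stationary in $m$. Hence $\partial_z\Phi_t=-m$ and $\partial_t\Phi_t=\avg{\Lambda M}$. Comparing at infinity gives $\Phi_t(z)=\int\log(z-x)\varrho(x)\,\dd x$. The quantile is therefore determined by
\[
\im\Phi_t(\gamma_k(t)+\ii0)=\pi(k-\tfrac12)/n .
\]
At this point $\im m>0$, and $\avg{M^2}\ne1$ by \eqref{stab}. The implicit function theorem shows that $m$, and then $\gamma_k(t)$, are smooth there. Differentiating in $t$ gives $\avg{(\Lambda-\gamma_k'(t))\im M_0}=0$.

Now $\im M_0=(\im m)M_0M_0^*$, and $M_0B_tM_0^*$ is a function of $\Lambda$. Hence $\Pi[M_0B_tM_0^*]=\avg{M_0B_tM_0^*}=0$. Since $\avg{M_0M_0^*}=1$, we also get $\gamma_k'(t)=\avg{\Lambda M_0M_0^*}=\OO(\beta)$.
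\end{proof}

\subsection{A Wegner estimate}

Estimates of this type are known; see \cite{ESY} for smooth entries. In \cite{FSYY}, the required bound is deduced from \cite{BL,Bou}. The direct proof below uses one loop equation, in the spirit of \cite{BH}.

\begin{proof}[\bf Proof of Lemma \ref{wegner}]
Here $G$ is the resolvent of $H_1$ and $g=\avg G$. Lemma \ref{LL} with $A=0$ applies to it. Put
\[
\eta'=2N^{-3\e}\ell,\qquad z=u+\ii\eta,\qquad P=\im G(z),\qquad P'=\im G(u+\ii\eta'),
\]
and let $\rho$ refer to $(\gamma_k^\tsc,\eta)$. Define
\[
f=N\int_{\eta'}^\eta\re(g-m_\tsc)(u+\ii y)\,\dd y,\qquad\text{so that}\qquad \partial_{ji}f=(P'-P)_{ij}.
\]
The bound $g-m_\tsc\prec(Ny)^{-1}$ holds on the whole range of integration. Indeed, for $y\le y_0=N^{-1+\tau}$ we have $|g(u+\ii y)|\le(y_0/y)\avg{|G(u+\ii y_0)|}\prec y_0/y$ by \eqref{dyadic}, and $\tau$ is arbitrary. Hence $f\prec1$.

Apply \eqref{IBP} to the matrix $H_1$ and to $F=fP$. Since $\avg{H_1P}=\im(1+zg)$ with $g=g(z)$, we get
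\[
N^{-2}\E\tr P'P=N^{-2}\E\tr P^2+\E f\im(1+zg+g^2)-\cR[fP].
\]
Each term on the right is $\OO_\prec(\rho/(N\eta))$. For the first, use $P^2\le P/\eta$. For the second, use
\[
1+zg+g^2=(z+2m_\tsc)(g-m_\tsc)+(g-m_\tsc)^2,\qquad |z+2m_\tsc|=|z^2-4|^{1/2}\lesssim\rho .
\]
For the third, $|G(u+\ii\eta')|\le N^{4\e}|G(z)|$ and $P'\le N^{4\e}P$ imply $\partial^r(fP_{ji})\prec N^{4r\e}\rho$. Thus $\cR[fP]\prec N^{-1/2+8\e}\rho$, which suffices because $N\eta\le N^{1/3+\e}$.

An eigenvalue within $\eta'$ of $u$ forces $\tr P'P\ge(4\eta\eta')^{-1}$. So the probability in question is $\OO_\prec(N\eta'\rho)$, which is $\OO_\prec(N^{-5\e/2})$ by \eqref{scales}.
\end{proof}

\subsection{The local law with a Gaussian component}

\begin{proof}[\bf Proof of Lemma \ref{LLs} for $s>0$]
This case is needed only for Theorem \ref{T2}. We use the stochastic characteristics of von Soosten and Warzel \cite{vSW}. Let $z=E+\ii y$ with $y\ge\eta$, and let $m=m(z)$, $M=M(z)$ and $b=\im m\sim\rho_y$. Let $W_u$ be a Hermitian Brownian motion with $W_s=\sqrt sW$. For $0\le u\le s$, put
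\[
z_u=z+(s-u)m,\qquad y_u=\im z_u,\qquad R_u=(\sqrt{1-s}\,H+\Lambda+W_u-z_u)^{-1}.
\]
Then $R_s=G(z)$ and $\dd y_u=-b\,\dd u$. Since $z_0+(1-s)m=z+m$, Lemma \ref{LL}, after rescaling, applies to $R_0$ with the same matrix $M$. By It\^o's formula,
\[
\dd R_u=-R_u(\dd W_u)R_u+(\avg{R_u}-m)R_u^2\,\dd u .
\]
Fix a unit vector $\bv$ and $\|B\|\le1$. Stop the process when $|\avg{R_u}-m|\ge b/\log N$ or $|(R_u-M)_{\bv\bv}|\ge b$. By Ward's identity, the martingale parts of $\avg{R_uB}$ and $(R_u)_{\bv\bv}$ have quadratic variations bounded by constants times
\[
\int_0^u\frac{b\,\dd r}{N^2y_r^3}\le\frac1{(Ny_u)^2},\qquad \int_0^u\frac{b^2\,\dd r}{Ny_r^2}\le\frac b{Ny_u}.
\]
By the Burkholder--Davis--Gundy inequality on dyadic ranges of $y_u$, these martingales are $\OO_\prec((Ny_u)^{-1})$ and $\OO_\prec(\sqrt{b/(Ny_u)})$, simultaneously in $u$.

Before stopping, $|\avg{R_u^2}|\le(1+1/\log N)b/y_u$. The Gr\"onwall factor between times $r$ and $u$ is therefore $\OO(y_r/y_u)$, and we get $\avg{R_u}-m\prec(Ny_u)^{-1}$. The drifts of $\avg{R_uB}$ and $(R_u)_{\bv\bv}$ then integrate to $\OO_\prec\big(\int_0^ub\,\dd r/(Ny_r^2)\big)=\OO_\prec((Ny_u)^{-1})$. All these errors are $\OO_\prec(bJ^{-1/2})$, so w.h.p.\ the process is never stopped. Taking $u=s$ and polarizing in $\bv$ proves \eqref{law}.
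\end{proof}

\end{document}
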